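\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\x}{\times}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Surface bundles stay aspherical]
{Surface bundles stay aspherical under vertical Lagrangian surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Luttinger surgery on any link of vertical Lagrangian tori and Klein bottles in an aspherical surface bundle over a surface gives an aspherical $4$--manifold. If the components are essential, so does every surgery of nonzero multiplicity. This covers all links of product tori in products of surfaces of positive genus. It also shows that the Lidman--Piccirillo candidates for an exotic $S^2\x S^2$ and an exotic $\CP\#\CPb$ are aspherical, which settles a problem left open by Wuebben.
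\end{abstract}

\maketitle
\setcounter{secnumdepth}{2}

\section{Introduction}

One way to look for a small exotic $4$--manifold is to start with a surface bundle over a surface and kill its first homology by surgeries on Lagrangian tori. Fintushel--Park--Stern~\cite{FPS}, Akhmedov--Park~\cite{AP} and Lidman--Piccirillo~\cite{LP} obtained homology $S^2\x S^2$'s in this way. Baykur~\cite{Baykur} recently proved that the first two families are aspherical. His proof uses decompositions adapted to the given tori, and leaves open whether another bundle, another link or other slopes could do better. We show that no choice with nonzero multiplicities on essential tori can, provided the tori lie over curves in the base, as they do in all these constructions.

Throughout, $\pi\colon X\to B$ is an oriented bundle whose fiber $\Sigma$ is a closed connected surface of positive genus. The base is a compact connected oriented surface other than the sphere or the disk. A link of surfaces in $X$ is \emph{vertical} if each component is a family of circles in the fibers, parametrized by an immersed closed curve in $B$. Its components are thus tori and Klein bottles. A component is \emph{essential} if its circles are homotopically nontrivial in $\Sigma$ and its base curve is homotopically nontrivial in $B$. We call the link \emph{Lagrangian} if some closed $2$--form $\omega$, positive on the fibers, vanishes on it. Multiplicities of surgeries are measured in the Lagrangian framing, so that Luttinger surgeries have multiplicity one.

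\begin{thm}\label{thm:main}
Let $M$ be obtained by surgery on a vertical Lagrangian link $L\subset X$, with arbitrary nonzero multiplicities on the essential components and multiplicity one on the others. Then $M$ is aspherical, and each component of $\partial M$ is $\pi_1$-injective. If all components of $L$ are essential, then the cores of the surgeries and the fibers disjoint from $L$ are $\pi_1$-injective as well.
\end{thm}

In particular, \emph{every} Luttinger surgery on a vertical Lagrangian link preserves asphericity. The conjecture that Luttinger surgery preserves symplectic asphericity, disproved in general in~\cite[Theorem~2]{Baykur}, is therefore true for such links. There is no restriction on the monodromy, the number of components, the pattern in which the base curves cross, or the directions of the surgeries. Neither condition on the multiplicities can be dropped, and neither can the Lagrangian condition; see Remark~\ref{rmk:sharp}. We do not treat Lagrangian surfaces that are not vertical.

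For the models in the literature we obtain the following.

\begin{thm}\label{thm:models}
The following $4$--manifolds are aspherical.
\begin{enumerate}
\item[(a)] Those obtained from $\Sigma_g\x\Sigma_h$, $g,h\ge1$, by Luttinger surgeries on any disjoint product tori, or by surgeries of nonzero multiplicity on any disjoint products of essential curves.
\item[(b)] Those obtained by any surgeries of nonzero multiplicity on the eight tori of~\cite{FPS}, or on the six tori of~\cite{AP}.
\item[(c)] The homology $S^2\x D^2$ called $V$ in~\cite{LP}, for every choice made in its construction; any union of two copies of $V$ along their boundaries; and the rational homology sphere $W$ of~\cite{LP}.
\end{enumerate}
\end{thm}

The closest earlier result is Baykur's. For the tori of~\cite{FPS}, he treats all slopes of multiplicity one~\cite[Addendum~12]{Baykur}. For those of~\cite{AP}, he treats multiplicity one along the prescribed longitudes~\cite[Remark~10]{Baykur}. He also allows certain slopes of higher multiplicity, on at most one torus in each product piece~\cite[Lemma~5]{Baykur}. Other special cases are due to Baldridge and Kirk, for two tori in $T^4$~\cite[Lemma~2]{BK}, and to Wang, for one torus in certain bundles~\cite{Wang}. The examples in (c), and surgeries on Klein bottles, are raised as further cases in~\cite[Remark~15]{Baykur}. Wuebben~\cite{Wuebben} showed that, for one choice of $V$, simple connectivity would yield an exotic $S^2\x S^2$ and an exotic $\CP\#\CPb$. He reduced this to deciding whether a certain commutator in the fiber dies, and left that problem open. By Theorem~\ref{thm:main}, no nontrivial element of the fiber group dies.

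Following Edmonds~\cite{Edmonds}, Baykur cuts along hypersurfaces which each surgery torus either misses or lies in. A general link comes with no such hypersurfaces. We instead study how a sphere or disk in $M$ meets the hypersurfaces lying over the base curves. Intersection graphs on planar surfaces are a classical tool in Dehn surgery~\cite{GL}, and our Euler characteristic argument is modeled on the count of cusps for essential laminations~\cite{GO}. The new difficulty is that our hypersurfaces cross one another and need not survive the surgeries. We deal with it by labeling crossings with suitable lifts of the link.

Section~\ref{sec:diagrams} sets up vertical links and planar diagrams and proves the counting lemma. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, first for essential links and then in general. Theorem~\ref{thm:models} is deduced in Section~\ref{sec:constructions}, and Section~\ref{sec:final} discusses the hypotheses.

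\subsection*{Conventions}
We work in the smooth category. A link is a closed embedded surface, possibly disconnected, in the interior of a $4$--manifold. The closed oriented surface of genus $g$ is $\Sigma_g$. A tilde on a space denotes its universal cover, and $\Pi=\pi_1(\Sigma)$ is identified with the kernel of $\pi_1(X)\to\pi_1(B)$.

\section{Vertical links and planar diagrams}\label{sec:diagrams}

\subsection{Surgery on a vertical link}
For a vertical link $L$, write $\pi|_L=\beta\circ q$, where $q\colon L\to S$ is a circle bundle over a closed $1$--manifold and $\beta\colon S\to B$ is an immersion. Extend $\beta$ to an immersion of a thin band $S\x[-1,1]$. As a tubular neighborhood $N$ of $L$, take an annulus bundle over this band, with each annulus lying in the corresponding fiber of $\pi$. We get normal coordinates $u$ across the annuli and $v$ across the band, with $L=\{u=v=0\}$. They define the \emph{vertical framing}. On a Klein bottle, $u$ changes sign once around the base curve.

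A surgery replaces each component $N_i$ of $N$ by a disk bundle $N_i'$ over a torus or Klein bottle $L_i'$, called its \emph{core}. The boundary of a new normal disk is the \emph{slope} $\gamma_i\subset\partial N_i$. If $L_i$ is a torus, the slope is any primitive class. If $L_i$ is a Klein bottle, then $\partial N_i$ is a torus bundle over the circle with monodromy $-I$, and the slope is any primitive class in its fiber. In both cases $u$ is well defined along $\gamma_i$. The \emph{multiplicity} is the absolute value of the winding number of $(u,v)$ along $\gamma_i$.

We identify $N'\sm L'$ with $N\sm L$, and $M\sm L'$ with $X\sm L$. Each $N_i'$ is aspherical, and the kernel of $\pi_1(N_i\sm L_i)\to\pi_1(N_i')$ is the cyclic group generated by $\gamma_i$.

Suppose that $\omega$ is symplectic and $L_i$ is a Lagrangian torus. Under $\omega$, the normal vector $\partial_u$ corresponds to a $1$--form on $L_i$ which is nonzero along the circles. Such a form is homotopic, through nowhere zero forms, to a constant one. Hence the vertical framing is the Lagrangian framing, and Luttinger surgeries~\cite{ADK} have multiplicity one. Passing to the orientation cover gives the same conclusion for Luttinger surgery on a Klein bottle~\cite{Nemirovski}; see~\cite[Section~2]{DHN} for its slope.

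\subsection{Sheets and chains}
Assume now that the circles of $L$ are essential in the fibers. The map $\wt X\to\wt B$ is a bundle of planes. We call a component of the preimage of $L$ in $\wt X$ a \emph{sheet}, and a component of its intersection with a fiber a \emph{line}. The lines in a fiber are disjoint, properly embedded and locally finite, and each has two sides. The sides can be followed consistently along a sheet, so we speak of the two sides of a sheet. All lines of a sheet $F$ have the same stabilizer $C_F<\Pi$, a maximal cyclic subgroup.

A \emph{chain} consists of sheets $F_0,\dots,F_k$, with $k\ge1$, and for each $1\le j\le k$ a pair of distinct lines $\ell_j\subset F_{j-1}$ and $\ell_j'\subset F_j$ in a common fiber. For $0<j<k$, we require the side of $\ell_j'$ containing $\ell_j$ and the side of $\ell_{j+1}$ containing $\ell_{j+1}'$ to be opposite sides of $F_j$. Thus a chain leaves each intermediate sheet on the side opposite to the one from which it arrived. It is \emph{closed} if $F_0=F_k$.

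To rule out closed chains we use areas. Let $C=C_F$ for some sheet $F$. The quotient $\wt X/C$ is a bundle of open annuli over $\wt B$, so $\omega$ has a primitive $\theta$ there. Fix a generator of $C$. The \emph{action} of a $C$-invariant embedded line $\ell$ in a fiber is $A(\ell)=\int_{\ell/C}\theta$. By Stokes' theorem, the actions of two disjoint such lines in one fiber differ by the area between them. If $L$ is Lagrangian, Stokes' theorem also shows that all lines of a sheet $F$ have the same action $A(F)$. We conclude:
\begin{itemize}
\item[(O)] In each fiber, the lines with stabilizer $C$ are strictly ordered by the actions of their sheets. The action increases toward the same end of the annulus in every fiber.
\end{itemize}

\begin{lem}\label{lem:chains}
A vertical Lagrangian link whose circles are essential has no closed chain.
\end{lem}

\begin{proof}
A chain singles out a forward side of each $F_j$: the side it leaves from, or the side opposite to the one it arrives from. The forward half-plane of $\ell_j'$ is contained in the forward half-plane of $\ell_j$.

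Suppose that the chain is closed. We claim that the groups $C_{F_j}$ coincide. If $\Sigma$ is a torus, this holds because disjoint essential circles are parallel. Otherwise, the action of $\Pi$ identifies the circle at infinity of every fiber with $\partial\Pi$. The forward side of $F_j$ determines an open arc $I_j\subset\partial\Pi$, whose endpoints are the fixed points of $C_{F_j}$. These arcs satisfy $I_0\supset I_1\supset\dots\supset I_k$. Since $I_0$ and $I_k$ have the same endpoints, they are all equal, and the claim follows.

The forward sides now all face the same end of the annulus. By (O), the sequence $A(F_j)$ is strictly monotone, contradicting $F_0=F_k$.
\end{proof}

We say that $L$ is in \emph{general position} if the only multiple points of $\beta$ are transverse double points.

\begin{lem}\label{lem:position}
An arbitrarily small isotopy through vertical links puts $L$ in general position. It creates no closed chain, and it preserves \textup{(O)} if each sheet keeps its original number $A(F)$.
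\end{lem}

\begin{proof}
Perturb $\beta$, and move the circles along by a connection. Since $\beta$ is an immersion, the set of pairs $s\ne t$ with $\beta(s)=\beta(t)$ is compact. Every double point of a sufficiently $C^1$-close immersion is close to such a pair, and the two circles over it are close to the disjoint circles $q^{-1}(s)$ and $q^{-1}(t)$. Hence every pair of distinct lines in a common fiber of the new link comes from such a pair for the old one, with the same sheets and the same sides.
\end{proof}

\subsection{Diagrams}
For the rest of this section, $L$ is in general position, its components are essential, and all multiplicities are nonzero. We choose the band so that the preimage of $\beta(S)$ in it consists of $S\x\{0\}$ and the \emph{transverse arcs} $\{s\}\x[-1,1]$, one for each $s$ mapping to a double point. From now on $N$ is the open tubular neighborhood.

Let $P$ be $S^2$ with the interiors of finitely many disjoint disks, the \emph{holes}, removed. Given $f\colon P\to X\sm L$, call a hole \emph{regular} if its boundary maps into some $N_i\sm L_i$ and is freely homotopic there to a nonzero power of $\gamma_i$. We call $f$ a \emph{diagram} if the following hold.
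\begin{itemize}
\item At most one hole is designated as \emph{outer}, and the others are regular. The boundary of an outer hole maps into $N\sm L$ or into $\pi^{-1}(B\sm\beta(S))$.
\item The map $\bar f=\pi\circ f$ and its restriction to $\partial P$ are transverse to $\beta$ and to its double points.
\end{itemize}
The term ``regular hole'' will not include the outer one.

The components of $\{(z,s)\in P\x S\mid\bar f(z)=\beta(s)\}$ are the \emph{strands}. They are arcs and circles immersed in $P$, with union $\Gamma=\bar f^{-1}(\beta(S))$. Their double points, the \emph{crossings}, lie over the double points of $\beta$.

For $z\in P$, let $E_z$ be the universal cover of the fiber through $f(z)$, based at $f(z)$, and let $o_z$ be its base point. A local lift of $f$ identifies $E_z$ with a fiber of $\wt X$. Thus $E_z$ contains lines when $z\in\Gamma$, and none of them passes through $o_z$. At a point $(z,s)$ of a strand, the lines covering $q^{-1}(s)$ are said to \emph{belong to the strand}. They continue uniquely along it, and their positions relative to one another and to $o_z$ do not change. Away from crossings, they are the only lines in $E_z$. A line in $E_z$ is \emph{visible} if no other line separates it from $o_z$.

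At an endpoint $z$ of a strand we have $f(z)\in N$, and we define the \emph{line of the hole} as follows.
\begin{itemize}
\item If $v=0$ at $f(z)$, the endpoint is \emph{principal}. The annulus of $N$ through $f(z)$ singles out a visible line in $E_z$, which belongs to the strand.
\item Otherwise $f(z)$ lies over a transverse arc. Move it inside $N$, over this arc, until it reaches $L$. It arrives on a line over the double point. To compare this line with a line of the strand, we continue the latter along the transverse arc. The two are distinct, and the moving point stays on one side of the latter.
\end{itemize}
Along the boundary of a regular hole, $u$ is well defined and $(u,v)$ has nonzero winding number. Therefore
\begin{equation}\label{eq:signs}
\text{a regular hole has principal endpoints with both signs of $u$.}
\end{equation}
This is where the multiplicities enter.

A strand $c$ is \emph{reducing} if it is embedded in $P$ and there is a continuous choice of a visible line in $E_z$, $z\in c$, belonging to $c$. If $c$ is an arc, we also require that both endpoints be principal and that the chosen lines there be the lines of the holes.

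\begin{lem}\label{lem:push}
If $c$ is a reducing strand, then $f$ can be homotoped in $X\sm L$ so that a neighborhood of $c$ maps into $N\sm L$, with $v$ vanishing there exactly on $c$. The homotopy preserves $\bar f$, is supported near $c$, and keeps the boundaries of the holes meeting $c$ in $N\sm L$.
\end{lem}

\begin{proof}
For $z\in c$, let $U_z$ be the component of the complement of the lines in $E_z$ that contains $o_z$. It is simply connected, and $U=\bigcup U_z$ is open in the plane bundle $\bigcup E_z\to c$. Since the chosen line is visible, $U_z$ contains one half of the lifted annulus of $N$ around it. Choose a section $o'$ in these half-annuli, equal to $o$ at any endpoints of $c$.

A path from $o_z$ to $o_z'$ in $U_z$ extends to a homotopy of sections of $U$ near $z$. Since the $U_z$ are simply connected, these local homotopies can be patched along the $1$--manifold $c$, relative to its endpoints. This gives a fiberwise homotopy of $f|_c$ into $N\sm L$ which misses $L$. Extend it fiberwise to a small neighborhood of $c$, and cut it off in the time variable.
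\end{proof}

The following lemma is the main step.

\begin{lem}\label{lem:count}
Suppose that $L$ has no closed chain. If a diagram has a regular hole, or has a strand and no holes at all, then it has a reducing strand.
\end{lem}

\begin{proof}
Suppose there is no reducing strand. We will construct a graph in $S^2$ that violates Euler's formula.

\smallskip\noindent\emph{Step 1: Labels.}
Mark a point on each closed strand without crossings, and call crossings and marked points \emph{nodes}. View $\Gamma$ as a graph whose vertices are the nodes and the holes with boundary in $N\sm L$. A \emph{label} at a node $z$ is a visible line in $E_z$. Once $z$ is labeled, we call the two edge ends at $z$ along the branch to which the label belongs \emph{principal}. The holes which are vertices count as labeled from the start: at each edge end, the label is the line of the hole.

If there are no holes, label one node arbitrarily and call it the \emph{seed}. Now repeat the following for as long as possible. Take an edge with a principal end whose other end is at an unlabeled node $z$. Continue the label along the edge to a line $\ell\subset E_z$. If $\ell$ is visible, label $z$ by $\ell$. Otherwise, finitely many lines separate $o_z$ from $\ell$. The one nearest to $o_z$ is visible, and we label $z$ by it.

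When this process stops, keep only the labeled vertices and the edges having a principal end. Both ends of such an edge $e$ are at labeled vertices. Continue the label from a principal end of $e$ to a line $\ell$ at the other end, and let $\ell'$ be the label there. Call $e$ \emph{neutral} if $\ell=\ell'$, in which case both ends are principal. Otherwise call it \emph{strict}.

For a strict edge, assign to the first end the side of $\ell$ containing $\ell'$, and to the second end the side of $\ell'$ containing $\ell$. If both ends are principal, it does not matter which is taken first. The line $\ell$ does not separate $\ell'$ from the base point: either $\ell'$ is visible, or it is reached from the base point by the motion inside $N$ described above. Hence
\begin{itemize}
\item[$(\star)$] the side assigned to a principal end of a strict edge is the side containing the base point.
\end{itemize}

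\smallskip\noindent\emph{Step 2: Clusters.}
A \emph{cluster} is a component of the subgraph formed by the labeled vertices and the neutral edges. A labeled node has exactly two principal ends, and they are opposite each other. So a path of neutral edges through nodes follows a strand and does not cross itself. Its labels continue to one another and stay visible along the edges. If it closed up, or had both ends on holes, it would be a reducing strand. Each cluster is therefore either a path of nodes, possibly a single node, or one hole with paths of nodes attached.

Call a cluster \emph{exceptional} if it contains the outer hole or the seed, and \emph{ordinary} otherwise. Over an ordinary cluster the two sides of the labels can be named consistently, because the cluster is a tree and $u$ is well defined around a regular hole. We claim that both sides occur among the ends of strict edges at an ordinary cluster.

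Suppose first that the cluster contains a regular hole. Start at a principal endpoint and follow neutral edges until reaching a principal end of a strict edge. The base point stays on the same side of the label along the way. The claim now follows from $(\star)$ and~\eqref{eq:signs}.

Suppose next that the cluster is a path of nodes. The base point lies on the same side of the label throughout. At an extremity of the path there is a principal end of a strict edge, and by $(\star)$ it gives that side. Now let $z$ be the first node of the cluster to have been labeled. It was labeled through an edge coming from another cluster, so this edge is strict. By our rule, the label of $z$ separates $o_z$ from the line carried by this edge. The end of this edge at $z$ gives the opposite side, proving the claim.

The cluster of a seed also has a strict edge at each extremity. So in either case of the lemma there is at least one strict edge.

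\smallskip\noindent\emph{Step 3: Faces.}
Collapse each cluster, together with its hole if it has one, to a point. The strict edges then form a graph in $S^2$. Say it has $n_0$ vertices, of which $n$ are ordinary, and $n_1\ge1$ edges. There are $2n_1$ corners between cyclically consecutive edge ends. Call a corner \emph{straight} if its vertex is ordinary and its two ends have opposite sides, and a \emph{cusp} otherwise. By Step~2, each ordinary vertex has at least two straight corners. So there are at most $2n_1-2n$ cusps.

Consider a face which is an open disk and contains no hole. Then $f$ lifts to $\wt X$ over the face and its boundary walk. Each corner corresponds to a path along neutral edges and boundaries of holes, and the labels along this path lie in a single sheet. Each strict edge gives two distinct lines in a common fiber, lying in the sheets of its two corners. At a straight corner, the walk arrives on one side of the sheet and leaves on the other. If the face had at most one cusp, reading its boundary from that cusp, or from any corner if there is none, would give a closed chain. Thus the face has at least two cusps, and there are at most $n_1-n$ such faces.

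Let $\epsilon=1$ if there is an outer hole lying in a face, and $\epsilon=0$ otherwise. A face which is not a disk has nonpositive Euler characteristic. Hence
\[
2=n_0-n_1+\sum_{\text{faces }\Phi}\chi(\Phi)
\le n_0-n_1+(n_1-n)+\epsilon=(n_0-n)+\epsilon .
\]
The last expression is at most $1$, since there is at most one outer hole, and there is a seed only when there are no holes. This is a contradiction.
\end{proof}

\section{Asphericity after surgery}\label{sec:proof}

\subsection{Essential links}
We first prove a purely topological statement, in which multiplicities refer to the vertical framing.

\begin{thm}\label{thm:essential}
Let $L$ be a vertical link with essential components and no closed chain, and let $M$ be obtained by surgery on $L$ with nonzero multiplicities. Then $M$ is aspherical. The cores, the fibers disjoint from $L$ and the components of $\partial M$ are $\pi_1$-injective.
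\end{thm}

\begin{proof}
By Lemma~\ref{lem:position}, we may assume general position, keeping $L$ disjoint from any given fiber that it misses. We prove the following for every diagram.
\begin{enumerate}
\item[(i)] If there is no outer hole, the map $S^2\to M$ obtained by filling the holes with disks in $N'$ is nullhomotopic.
\item[(ii)] If the outer boundary maps into $N_i\sm L_i$, it is nullhomotopic in $N_i'$.
\item[(iii)] If the outer boundary maps into $\pi^{-1}(B\sm\beta(S))$, it is nullhomotopic in $X$.
\end{enumerate}
The fillings in (i) are unique up to homotopy because $N'$ is aspherical. We use induction on the triple
\[
(\text{number of regular holes},\ \text{number of crossings},\ \text{number of strands}),
\]
ordered lexicographically.

Suppose first that there is no reducing strand. By Lemma~\ref{lem:count}, there are no regular holes, and (iii) is immediate. In case (i) there are no strands either. The sphere then lies over one component of $B\sm\beta(S)$, whose preimage is an aspherical subset of $X\sm L$. In case (ii), lift the disk to $\wt X$. Its boundary lies in the punctured neighborhood of a sheet $F$. Since $L_i$ is essential, $F$ is a properly embedded plane, so the boundary is homotopic there to a power of the meridian. The exponent is its linking number with $F$ in the contractible manifold $\wt X$. This is zero because the disk misses $F$. Thus the boundary is already nullhomotopic in $N_i\sm L_i$.

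Now let $c$ be a reducing strand. Apply Lemma~\ref{lem:push}, and remove a thin neighborhood of $c$ from $P$. The new boundary curves lie in some $N_i\sm L_i$.

Suppose that $c$ joins two different holes. These are merged into one. If one of them was outer, declare the new hole outer; its conjugacy class in $\pi_1(N_i')$ is unchanged. Otherwise the new boundary is nullhomotopic in $N_i'$. So either the new hole is regular, or it can be filled by a disk in $N_i\sm L_i$, and we fill it. In each case there are fewer regular holes, and the sphere in (i) is unchanged up to homotopy. The induction hypothesis applies.

In the remaining cases $P$ is cut into two pieces $P_1,P_2$, with new boundary curves $c_1,c_2$. Each piece has fewer crossings than $P$ if $c$ has a crossing. If $c$ has none, each piece has fewer strands and no more crossings. If $c$ has both ends on the outer hole, then $P_1$ and $P_2$ are simpler diagrams with outer boundaries $c_1$ and $c_2$. Both curves are nullhomotopic in $N_i'$ by induction, which proves (ii).

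Otherwise, number the pieces so that $P_1$ does not contain the outer hole. Declaring $c_1$ outer makes $P_1$ a simpler diagram, so $c_1$ is nullhomotopic in $N_i'$. The same is then true of $c_2$, which is either parallel to $c_1$ or differs from it by the boundary of a regular hole. We turn $P_2$ into a simpler diagram as follows.
\begin{itemize}
\item If $c$ is an arc, then $c_2$ replaces the regular hole on which $c$ ends. Either it is regular, or we fill it in $N_i\sm L_i$ and reduce the number of regular holes.
\item If $c$ is closed, then $v\ne0$ along $c_2$, say $v>0$. Since the multiplicity is nonzero, $c_2$ is not a nonzero power of $\gamma_i$. It is therefore nullhomotopic in $N_i\sm L_i$. The inclusion of $\{v>0\}$ into $N_i$ is a homotopy equivalence, so we can fill $c_2$ by a disk in $\{v>0\}$. This adds no crossings. If $c$ has no crossings, then $c_2$ lies over the complement of the transverse arcs. The components of that part of $\{v>0\}$ are $\pi_1$-injective, so the disk can be chosen there, and it adds no strands.
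\end{itemize}
The outer boundary, if any, is unchanged, so (ii) and (iii) follow by induction. For (i), treat $P_1$ in the same way. By induction, each $P_j$ with its other holes filled is a disk homotopic into $N_i'$ relative to $c_j$. The whole sphere is thus homotopic into $N_i'$, which is aspherical. This completes the induction.

A sphere in $M$, or a nullhomotopy of a loop as in (ii) or (iii), becomes a diagram once we make it transverse to $L'$, remove small disks around the intersection points, and perturb. So (i) gives $\pi_2(M)=0$, and (ii) shows that the cores are $\pi_1$-injective. The fibers and the boundary components are $\pi_1$-injective in $X$, so (iii) gives the remaining injections. In particular $G=\pi_1(M)$ is infinite, and $H_4(\wt M)=0$.

It remains to show that $H_3(\wt M)=0$. All cohomology below has local coefficients in $\Z G$. Let $X^\circ$ be the complement in $X$ of $L$ and of the fibers over the double points. It is the disjoint union of the open set $U=\pi^{-1}(B\sm\beta(S))$ and a two-sided hypersurface $Y$.

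A fiber $\Sigma\subset U$ is covered by planes in $\wt M$, so $H^0(\Sigma)=H^1(\Sigma)=0$ by Poincar\'e duality. The Serre spectral sequence gives $H^1(U)=0$. Each component of $Y$ contains a parallel copy of a circle of $L$. This loop can be pushed into a fiber in $U$, where it is essential, so it has infinite order in $G$. By the Thom isomorphism, $H^1(X^\circ,U)\cong H^0(Y)=0$. Thus $H^1(X^\circ)=0$.

We obtain $X^\circ$ from $M$ by removing submanifolds of codimension two. So $\pi_1(X^\circ)\to G$ is onto, and $H^1(M)=0$. Each component of $\partial M$ contains a fiber, so $H^0(\partial M)=0$. Hence $H_3(\wt M)\cong H^1(M,\partial M)=0$. The Hurewicz theorem now shows that $\wt M$ is contractible.
\end{proof}

\subsection{Inessential components}
We show that inessential components can be discarded. We will use a standard consequence of~\cite{EE,Gramain}. The space of unparametrized simple closed curves in an essential isotopy class on $\Sigma$ is simply connected if $\Sigma$ has genus at least two. On a flat torus, it is weakly homotopy equivalent to the circle of closed geodesics in that class. In either case, the space of lifts of these curves to $\wt\Sigma$ with a given stabilizer is connected and simply connected.

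\begin{lem}\label{lem:solid}
Suppose that a vertical Lagrangian link $L$ has an inessential component. After an isotopy through vertical links, some inessential component bounds an embedded solid torus $H$ disjoint from the other components. The inward normal of $H$ defines the vertical framing of $\partial H$.
\end{lem}

\begin{proof}
Suppose first that the circles of some component bound disks in their fibers. These disks are unique, and by Stokes' theorem their area is constant along the component. Choose such a component with least area. None of its disks contains another circle of $L$, since that circle would bound a smaller disk. So the disks are disjoint from one another and from the other components. Their union is the required solid torus.

Now suppose that all circles are essential, so that some base curve is nullhomotopic. Put $L$ in general position by Lemma~\ref{lem:position}, keeping the numbers $A(F)$. By (O), a sheet meets each fiber in at most one line. It therefore lies over an embedded curve in $\wt B$. This curve is a proper line if the component is essential. Otherwise it is a circle bounding a disk $D_F$, and the component is the torus $F/C_F$.

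Choose a sheet $F_*$ for which this disk has least area, for an area form pulled back from $B$. Put $K_F=D_F$ if $F$ is a translate of $F_*$, and let $K_F$ be the base curve of $F$ otherwise. By minimality, no base curve lies in the interior of a translate of $D_{F_*}$. Hence, if $K_F$ meets $K_{F'}$, then the base curves of $F$ and $F'$ meet, and these sheets have lines in a common fiber.

Give the fibers a smoothly varying metric of constant curvature. For $y\in K_F$, define a line $\ell_F(y)$ in the fiber over $y$ as follows.
\begin{itemize}
\item If $\Sigma$ is a torus, take the $C_F$-invariant straight line with action $A(F)$.
\item Otherwise, let $a_F(y)$ be the action of the $C_F$-invariant geodesic. Take the equidistant curve at signed distance $\delta\,(A(F)-a_F(y))$ from it, measured in the direction of increasing action. Here $\delta>0$ is a small constant.
\end{itemize}
This does not depend on the primitive $\theta$ or the generator of $C_F$, so it is equivariant under $\pi_1(X)$.

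We claim that $\ell_F(y)$ and $\ell_{F'}(y)$ are disjoint when $F\ne F'$ and $y\in K_F\cap K_{F'}$. The sheets have lines in a common fiber. If $C_F=C_{F'}$, then $A(F)\ne A(F')$ by (O), and the claim is clear. If not, the fibers are hyperbolic, and the two invariant geodesics are distinct lifts of equal or disjoint simple closed geodesics. There are finitely many orbits of sheets, and each $K_F$ is compact modulo the stabilizer of $F$. So the lengths of these closed geodesics and the differences $A(F)-a_F(y)$ are bounded. For small $\delta$, the claim follows from the collar lemma.

The lines $\ell_F(y)$ over the base curves thus define a vertical link $L^0$ with the same base curves as $L$. The lines $\ell_{F_*}(y)$, $y\in D_{F_*}$, define an embedded solid torus $H$, bounded by a component of $L^0$ and disjoint from the others. Its inward normal projects to a normal of the base curve. It is therefore everywhere independent of $\partial_u$ in the normal bundle, and gives the same framing.

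It remains to isotope $L$ to $L^0$. Mark the double points of $\beta$ and one further point on each base curve. We may assume that both links are constant near the marked points, in local trivializations. Over a marked point, their circles have the same homotopy classes, and parallel lines occur in the same order by (O). So there is an isotopy of that fiber whose lift takes each line of $L$ to the corresponding line of $L^0$. Use it over a neighborhood of the marked point. Over each remaining arc there is just one circle per fiber. The two links and the isotopies at the ends of the arc give a loop in the space of lifted curves. This space is simply connected, so the isotopy extends over the arc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If all components are essential, apply Lemma~\ref{lem:chains} and Theorem~\ref{thm:essential}. Otherwise, take $H$ as in Lemma~\ref{lem:solid}; the isotopy preserves vertical framings, and hence multiplicities. Enlarge $H$ slightly to a solid torus $H^+$, with $\partial H$ as one of its concentric tori.

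A surgery of multiplicity one on $\partial H$ amounts to cutting along the interior of $H^+$ and regluing by a twist along $\partial H$; see~\cite{ADK} or~\cite[Section~2]{Baykur}. The twist translates the concentric tori by $\rho\cdot(r,s)$, where $r,s$ are integers and $\rho$ rises from $0$ near $\partial H^+$ to $1$ inside. Translations extend over the core circle. So replacing $\rho$ by $t\rho$, $0\le t\le1$, isotopes the twist to the identity relative to $\partial H^+$.

This surgery therefore does not change the manifold, and can be undone near $H^+$. Thus $M$ is also obtained by surgery, with the same multiplicities, on the original Lagrangian link with one inessential component deleted. We conclude by induction on the number of components.
\end{proof}

\section{The constructions}\label{sec:constructions}

We now deduce Theorem~\ref{thm:models}.

\subsection{Products and the Fintushel--Park--Stern and Akhmedov--Park tori}

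\begin{proof}[Proof of Theorem~\ref{thm:models}\textup{(a)} and \textup{(b)}]
A link of product tori in $\Sigma_g\x\Sigma_h$ is vertical for the second projection. It is Lagrangian for the pullback of an area form on the first factor. A component is essential when both of its factors are. So Theorem~\ref{thm:main} gives (a), which includes the tori of~\cite{FPS}.

The model in~\cite{AP} is the quotient of $\Sigma_2\x\Sigma_3$ by a product of orientation preserving involutions, the second of which is free. It fibers over the genus two quotient of $\Sigma_3$. An invariant area form on the first factor descends to a closed form which is positive on the fibers. Each of the six tori is covered by a product of essential curves, so it is vertical, Lagrangian and essential. Theorem~\ref{thm:main} applies again.
\end{proof}

\subsection{The Lidman--Piccirillo construction}
The model in~\cite[Section~1]{LP} is a genus two bundle over a torus with one boundary component. Let $a,b,c,d,e$ be the standard chain of five curves in the fiber. The monodromy along one base generator is an involution preserving $c$. Along the other it is the product of the Dehn twists about $a$ and $b$, which fixes $e$. The curves $c$ and $e$ sweep out two disjoint tori over these generators. The manifold $V$ is obtained by a Luttinger surgery on each, along a curve projecting onto its base curve. These curves are not specified uniquely in~\cite{LP}.

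\begin{proof}[Proof of Theorem~\ref{thm:models}\textup{(c)}]
Both tori are vertical and essential. They are Lagrangian for the closed form induced by an invariant area form on the fiber. By Theorem~\ref{thm:main}, every choice of $V$ is aspherical, with $\pi_1$-injective boundary and $\pi_1$-injective fiber.

The boundary is a genus two bundle over the circle, so it is aspherical. By Whitehead's gluing theorem~\cite[Theorem~1B.11]{Hatcher}, any union of two copies of $V$ along their boundaries is aspherical. This includes the cohomology $S^2\x S^2$ and the cohomology $\CP\#\CPb$ of~\cite{LP}. The former double covers $W$, so $W$ is aspherical too.
\end{proof}

In the notation of~\cite[Theorem~1.3]{Wuebben}, $\pi_1(V)=K/\langle\!\langle\lambda\rangle\!\rangle$, and the open problem is whether the fiber commutator $J=[x,y]$ lies in $\langle\!\langle\lambda\rangle\!\rangle$. It does not, since the fiber group injects into $\pi_1(V)$.

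\section{Final remarks}\label{sec:final}

\begin{rmk}[The hypotheses]\label{rmk:sharp}
Three examples in $T^4=T^3\x S^1$ show that the hypotheses of Theorem~\ref{thm:main} are needed. Recall that $T^3$ is $0$--surgery on the Borromean rings. The surgery cores $K_1,K_2,K_3$ are disjoint circles parallel to the coordinate axes. Their constant longitudes $\lambda_i$ are the meridians of the rings, and their meridians $\mu_i$ are the longitudes of the rings.

The torus $K_1\x S^1$ is an essential product torus. Surgery with slope $\lambda_1$ has multiplicity zero and gives $\bigl(\#_2(S^1\x S^2)\bigr)\x S^1$, which is not aspherical.

Next, take the product of $S^1$ with a small circle in a coordinate torus of $T^3$. This is an inessential product torus. A surgery of multiplicity $m\ge2$ on it gives $(T^3\#L(m,1))\x S^1$, whose fundamental group has torsion.

Finally, fiber $T^4$ over the quotient of $T^3$ by its diagonal circle. The three tori $K_i\x S^1$ are vertical and essential, and their vertical framings are the constant ones. For suitable signs, the slopes $\mu_i\pm\lambda_i$ give the product of $S^1$ with $(+1,+1,+1)$--surgery on the Borromean rings, that is, with the Poincar\'e sphere. These slopes have multiplicity one, so the Lagrangian condition cannot be omitted.
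\end{rmk}

\begin{rmk}[Links that are not Lagrangian]
Theorem~\ref{thm:essential} also applies to any essential vertical link when the fiber has genus at least two and no two circles of the link in the same fiber are isotopic. Indeed, the proof of Lemma~\ref{lem:chains} shows that a closed chain would contain two distinct lines in one fiber with the same stabilizer. Such lines cover distinct isotopic circles. This gives a proof of Theorem~\ref{thm:models}(c) that uses no area argument.
\end{rmk}

\begin{rmk}[What remains]
Let $\sigma$ be an area form on $B$. A vertical Lagrangian link is Lagrangian for all of Thurston's symplectic forms $\omega+t\pi^*\sigma$, $t\gg0$~\cite{Thurston}. Conversely, suppose that a link $L$ is Lagrangian for two of these forms. Then $\omega$ and $\pi^*\sigma$ both vanish on $L$, so $\pi|_L$ has rank exactly one. The components of its level sets are circles. They form a foliation without holonomy, because $\pi$ is injective on short transversals. Hence $L$ is vertical.

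We do not know whether Luttinger surgery preserves asphericity for links that are Lagrangian for just one of these forms. Our argument also says nothing about models that are not surface bundles, such as the fiber sum that produces the simply connected examples of~\cite{BaykurSmall}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AP} A. Akhmedov and B. D. Park, \emph{Exotic smooth structures on $S^2\x S^2$}, arXiv:1005.3346.

\bibitem{ADK} D. Auroux, S. K. Donaldson and L. Katzarkov, \emph{Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. \textbf{326} (2003), 185--203.

\bibitem{BK} S. Baldridge and P. Kirk, \emph{Constructions of small symplectic $4$-manifolds using Luttinger surgery}, J. Differential Geom. \textbf{82} (2009), 317--361; arXiv:math/0703065.

\bibitem{Baykur} R. \.{I}. Baykur, \emph{Exotic $S^2\x S^2$ candidates that are just fake}, arXiv:2610.04634.

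\bibitem{BaykurSmall} R. \.{I}. Baykur, \emph{Small exotic $4$-manifolds with signature zero}, arXiv:2611.39081.

\bibitem{DHN} X. Dai, B. Hao and S. Ning, \emph{Geography of Klein bottle Luttinger surgery}, arXiv:2611.23681.

\bibitem{EE} C. J. Earle and J. Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. \textbf{3} (1969), 19--43.

\bibitem{Edmonds} A. L. Edmonds, \emph{Aspherical $4$-manifolds with odd Euler characteristic}, Proc. Amer. Math. Soc. \textbf{148} (2020), 421--434.

\bibitem{FPS} R. Fintushel, B. D. Park and R. J. Stern, \emph{Reverse engineering small $4$-manifolds}, Algebr. Geom. Topol. \textbf{7} (2007), 2103--2116.

\bibitem{GO} D. Gabai and U. Oertel, \emph{Essential laminations in $3$-manifolds}, Ann. of Math. (2) \textbf{130} (1989), 41--73.

\bibitem{GL} C. McA. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

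\bibitem{Gramain} A. Gramain, \emph{Le type d'homotopie du groupe des diff\'eomorphismes d'une surface compacte}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 53--66.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{LP} T. Lidman and L. Piccirillo, \emph{Distinguishing closed $4$-manifolds by slicing}, arXiv:2505.14387.

\bibitem{Nemirovski} S. Yu. Nemirovski, \emph{Homology class of a Lagrangian Klein bottle}, Izv. Math. \textbf{73} (2009), 689--698.

\bibitem{Thurston} W. P. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\bibitem{Wang} Z. W. Wang, \emph{Complexity of Hofer's geometry in higher dimensional manifolds}, arXiv:2512.10503.

\bibitem{Wuebben} B. J. Wuebben, \emph{Toward an exotic $S^2\x S^2$ and an exotic $\CP\#\CPb$}, arXiv:2608.17267, version of October 16, 2026.

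\end{thebibliography}

\end{document}
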